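\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{thmrate}{Theorem \ref{thm:rate}}
\newtheorem*{thmsharp}{Theorem \ref{thm:sharp}}
\newtheorem*{corthree}{Corollary \ref{cor:three}}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\db}{\bar{\partial}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On decay of the first eigenvalue along the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_t$ be the first positive eigenvalue of the $\db$-operator on
vector fields along the K\"ahler-Ricci flow on a Fano manifold. We prove
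that if $t\lambda_t/\log t$ is unbounded as $t\to\infty$, then the flow
converges exponentially fast, modulo automorphisms, to a K\"ahler-Ricci
soliton. The power of $t$ is optimal. We also show that
$-t^{-1}\log\lambda_t$ always has a limit. This limit is an algebraic
invariant, and it vanishes exactly in the modified K-semistable case.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a Fano manifold of dimension $n$, and let $g(t)$ solve the
normalized K\"ahler-Ricci flow
\[ \frac{\partial}{\partial t}g_{i\bar j}=g_{i\bar j}-R_{i\bar j},
\qquad \omega(0)\in 2\pi c_1(X). \]
By Cao~\cite{Cao85} the solution is defined for every $t\ge0$. Phong and
Sturm~\cite{PS06} proposed to study its convergence through the lowest
positive eigenvalue $\lambda_t$ of $\db^*\db$ on $T^{1,0}$ vector fields.
Assuming
\begin{equation}\label{eq:S}
	\inf_{t\ge0}\lambda_t>0,
\end{equation}
Phong, Song, Sturm and Weinkove~\cite{PSSW09} obtained exponential
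convergence to a K\"ahler-Einstein metric when the Mabuchi energy
$\mathcal{M}$ is bounded below. Munteanu and Sz\'ekelyhidi~\cite{MS}
relaxed the second condition to $\mathcal{M}(g(t))>-C\log(1+t)-D$, and
showed that this forces the Futaki invariant to vanish.
Z.~Zhang~\cite{ZZ} then proved that (\ref{eq:S}) and the vanishing of the
Futaki invariant suffice. There are parallel results for solitons when
the initial metric is invariant \cite{PSSW11}, \cite{ZZ}, and Guo, Phong
and Sturm~\cite{GPS} characterized K\"ahler-Einstein manifolds by a
uniform eigenvalue gap.

These results ask for a uniform lower bound at all times. We show that a
bound which tends to zero, and holds only along a sequence of times, is
already enough. Nothing is assumed about the Mabuchi energy, the Futaki
invariant or the initial metric.

\begin{mainthm}
	Suppose that
	\[ \limsup_{t\to\infty}\frac{t\lambda_t}{\log t}=\infty. \]
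	Then there is a real holomorphic vector field $\xi$ such that
	$\exp(-t\xi)^*g(t)$ converges exponentially fast in $C^\infty$ to
	a K\"ahler-Ricci soliton. If the Futaki invariant vanishes, then
	$\xi=0$ and the limit is K\"ahler-Einstein.
\end{mainthm}

\noindent In particular, in the theorem of \cite{MS} one can replace
(\ref{eq:S}) by $\lambda_{t_i}\ge t_i^{-1+\epsilon}$ for some
$t_i\to\infty$. The proof is in Section~\ref{sec:main}. Its main new
ingredient is that $\lambda_t$ measures the size of the K\"ahler
potential $\phi_t$ modulo automorphisms. Namely, Lemmas~\ref{lem:lip} and
\ref{lem:upper} give
\[ C^{-1}e^{-2d(t)}\le\lambda_t\le Ce^{-\epsilon d(t)},\qquad
d(t)=\inf_{\alpha\in\Aut(X)}\osc(\alpha^*\phi_t-\phi_0). \]

In Section~\ref{sec:rate} we determine the exponential decay rate of all
the positive eigenvalues $\lambda_t=\lambda_1(t)\le\lambda_2(t)\le\cdots$.
We call $X$ \emph{modified K-semistable} if $(X,\xi)$ is K-semistable for
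some vector field $\xi$, in the sense of \cite{BW}, \cite{HL}. When the
Futaki invariant vanishes this is ordinary K-semistability.

\begin{thmrate}
	On any Fano manifold and for any $j\ge1$, the limit
	\[ \gamma_j(X)=-\lim_{t\to\infty}t^{-1}\log\lambda_j(t) \]
	exists, is finite, and does not depend on $g(0)$. It is computed
	from the optimal degeneration of $X$ by the algebraic formula
	(\ref{eq:gamma}). Moreover $\gamma_1(X)=0$ if and only if $X$ is
	modified K-semistable.
\end{thmrate}

\noindent Together the two theorems give

\begin{corthree}
	Exactly one of the following holds.
	\begin{enumerate}
	\item $X$ admits a K\"ahler-Ricci soliton, and
		$\inf_t\lambda_t>0$.
	\item $X$ is modified K-semistable without a soliton, and
		$e^{-o(t)}\le\lambda_t\le Ct^{-1}\log t$ for $t\ge2$.
	\item $X$ is not modified K-semistable, and
		$\lambda_t=e^{-\gamma_1(X)t+o(t)}$ with $\gamma_1(X)>0$.
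	\end{enumerate}
\end{corthree}

\noindent By Li~\cite{Li}, K-semistability is equivalent to a lower bound
on $\mathcal{M}$. So if the Futaki invariant vanishes, then $\mathcal{M}$
is bounded below exactly when $\lambda_t$ does not decay exponentially.
The limit of the flow is allowed to be singular throughout. When $X$ is
K-semistable and the limit is smooth, Lam~\cite{Lam} has recently found
the complete asymptotics of the potentials.

In Section~\ref{sec:sharp} we check that the power of $t$ in
Theorem~\ref{thm:main} cannot be improved.

\begin{thmsharp}
	There is a K-semistable Fano threefold with no K\"ahler-Ricci
	soliton, and a K\"ahler-Ricci flow on it, such that
	$\limsup_{t\to\infty}t\lambda_t>0$.
\end{thmsharp}

\noindent We expect that the factor $\log t$ in Theorem~\ref{thm:main}
can be removed, but we have not been able to prove this.

\section{Background}
We write $C,c,\epsilon$ for positive constants which are independent of
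$t$ and may change from line to line. We assume $n\ge2$, since the flow
on $\mathbf{P}^1$ always converges exponentially fast.

Let $\mathcal{H}$ be the space of smooth metrics $e^{-\phi}$ on $-K_X$
with $\omega_\phi=i\partial\db\phi>0$. The group $\Aut(X)$ acts on
$\mathcal{H}$. Viewing $e^{-\phi}$ as a volume form, we define a
probability measure $\nu$ and the Ricci potential $u$ by
\[ \nu=\frac{e^{-\phi}}{\int_Xe^{-\phi}}
=\frac{e^{-u}\omega_\phi^n}{\int_X\omega_\phi^n}. \]
The flow is then $\dot\phi_t=u$. We denote the norm of $L^2(\nu)$ by
$\|\cdot\|$, and for a complex valued function $f$ we set
\[ f^\circ=f-\int_Xf\,d\nu,\qquad
Lf=-\Delta f+g^{j\bar k}u_jf_{\bar k},\qquad
Q(f)=\|\db f\|^2-\|f^\circ\|^2. \]
Thus $L=\db^*\db$ with respect to $\nu$. By Futaki~\cite{Fut} we have
$Q\ge0$, and $f\mapsto\nabla^{1,0}f$ identifies $\ker(L-1)$ with the
holomorphic vector fields. Let $\ell_1\le\ell_2\le\cdots$ be the
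eigenvalues of $L$ greater than $1$, and put
\[ \mu_j(\phi)=1-\ell_j^{-1}\in(0,1). \]

Let $\kappa_j(\phi)$ be the positive eigenvalues of $\db^*\db$ on vector
fields, computed with the measure $\nu$. By the Bochner formula, lowering
an index turns this operator into $\Box-1$, where $\Box$ is the weighted
Dolbeault Laplacian on $(0,1)$-forms. The same formula gives $\Box\ge2$
on $(0,2)$-forms, and hence on coexact $(0,1)$-forms. So
$\min(\kappa_j,1)=\min(\ell_j-1,1)$, and
\begin{equation}\label{eq:kappa}
	\mu_j\le\min(\kappa_j,1)\le2\mu_j.
\end{equation}

If $\Psi\in\mathcal{H}$ depends smoothly on a complex parameter $\zeta$,
then differentiating twice gives Berndtsson's formula~\cite{Ber15}
\begin{equation}\label{eq:bern}
	-\partial_\zeta\partial_{\bar\zeta}\log\int_Xe^{-\Psi}
	=Q(\Psi_\zeta)+\int_X\left(\Psi_{\zeta\bar\zeta}
	-|\db\Psi_\zeta|^2\right)d\nu.
\end{equation}
The last integrand is nonnegative when $\Psi$ is plurisubharmonic in all
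variables.

Along the flow $\dot u=\Delta u+u^\circ$ and $\dot\nu=-u^\circ\nu$.
Setting $\Theta=(L-1)u^\circ=|\nabla u|^2-\Delta u-u^\circ$, we get
\begin{equation}\label{eq:ddt}
	\frac{d}{dt}\int_Xf\,d\nu=\int_X(\dot f-\Delta f+\Theta f)\,d\nu.
\end{equation}
Perelman showed that $u$, $|\nabla u|$ and $\Delta u$ are uniformly
bounded (see \cite{ST}). The Sobolev constants of $g(t)$ are uniformly
bounded by Ye~\cite{Ye} and Q.~Zhang~\cite{QZ}. Moser iteration then
yields the following two standard estimates. If
$\dot w=\Delta w+w+a(t)$, then
\begin{equation}\label{eq:moser}
	\osc w(t)\le C\|w^\circ(t-1)\|,
\end{equation}
and for $p\in H^0(X,-jK_X)$ we have
\begin{equation}\label{eq:sup}
	\sup_X|p|^2e^{-j\phi_t}\le C_j\int_X|p|^2e^{-j\phi_t}\,d\nu.
\end{equation}

When $-kK_X$ is very ample, a basis $s=(s_0,\ldots,s_N)$ of
$H^0(X,-kK_X)$ defines an embedding with image
$X_s\subset\mathbf{P}^N$, and an element
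$\Phi_s=k^{-1}\log\sum|s_a|^2$ of $\mathcal{H}$. The next statement
collects what we need from Chen-Wang~\cite{CW},
Chen-Sun-Wang~\cite[Sections 2 and 3]{CSW},
Dervan-Sz\'ekelyhidi~\cite{DS} and Han-Li~\cite{HL}.

\begin{theorem}\label{thm:known}
	There is a $k$ for which the following holds, where $s(t)$ is an
	orthonormal basis for
	$\int_X|\cdot|^2e^{-k\phi_t}\omega(t)^n$.
	\begin{itemize}
	\item[(a)] $\osc(\phi_t-\Phi_{s(t)})\le C$. Any sequence of times
	tending to infinity has a subsequence along which $X_{s(t)}$
	converges in the Hilbert scheme to a normal variety $Z$. On
	$Z_{reg}$ the metrics and Ricci potentials converge locally
	smoothly, with no loss of volume, to a K\"ahler-Ricci soliton and
	its potential $u_Z$.
	\item[(b)] There are a basis $s^0$ and a real diagonal matrix
	$\Lambda$ such that
	\[ s(t)=b_te^{t\Lambda/2}s^0,\qquad
	\log\left(|b_t|\,|b_t^{-1}|\right)=o(t). \]
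	The $\mathbf{R}$-test configuration given by $(s^0,\Lambda)$,
	called the optimal degeneration, does not depend on $\phi_0$. Its
	central fiber $W=\lim_{t\to\infty}e^{t\Lambda}X_{s^0}$ is
	isomorphic to $X$ if and only if $X$ is modified K-semistable.
	\item[(c)] If $W\cong X$ then the degeneration is a product, so
	we can choose $s^0$ such that $e^{ir\Lambda}$ preserves
	$X_{s^0}$. Let $T\subset\Aut(X)$ be the closure of this
	one-parameter group. Then $(X,\xi)$ is K-semistable for some
	$\xi\in J\,\mathrm{Lie}(T)$. Along the subsequences in (a), the
	actions of $T$ converge to an action on $Z$ in which the flow of
	$J\nabla u_Z$ is dense.
	\end{itemize}
\end{theorem}

By (a) and test vector fields supported in $Z_{reg}$, each $\lambda_j(t)$
is bounded above. Since $u$ is bounded, the min-max principle and
(\ref{eq:kappa}) give
\begin{equation}\label{eq:compare}
	C_j^{-1}\mu_j(\phi_t)\le\lambda_j(t)\le C_j\,\mu_j(\phi_t).
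\end{equation}

\section{The main argument}\label{sec:main}
This section is devoted to the following.

\begin{theorem}\label{thm:main}
	Suppose that $\limsup_{t\to\infty}t\lambda_t/\log t=\infty$.
	Then there is a real holomorphic vector field $\xi$ such that
	$\exp(-t\xi)^*g(t)$ converges exponentially fast in $C^\infty$ to
	a K\"ahler-Ricci soliton. If the Futaki invariant vanishes, then
	$\xi=0$ and the limit is K\"ahler-Einstein.
\end{theorem}

The plan is as follows. If $\lambda_t\ge1/t$ at one time, then up to
automorphisms the flow has moved a distance $O(\log t)$. By convexity
its speed is then $O(t^{-1}\log t)$. Once the speed is small compared
with the eigenvalue, the flow cannot escape. We begin with two lemmas
relating eigenvalues to potentials.

\begin{lemma}\label{lem:lip}
	For any $\phi,\psi\in\mathcal{H}$ and $j\ge1$,
	\[ |\log\mu_j(\phi)-\log\mu_j(\psi)|\le2\osc(\phi-\psi). \]
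\end{lemma}
\begin{proof}
Let $w=\psi-\phi$. Along the path $\phi+rw$ the eigenvalues and
eigenfunctions of $L$ can be chosen analytic in $r$. The eigenvalues $0$
and $1$ have constant multiplicity, so the other branches stay above $1$.
Let $Lf=\ell f$ be such a branch, with $\|f\|=1$, and let
$V=\nabla^{1,0}f$. Differentiating the Rayleigh quotient,
\[ \frac{d\ell}{dr}=-\int_Xw_{p\bar q}V^p\overline{V^q}\,d\nu
-\int_Xw\left(|V|^2-\ell|f|^2\right)d\nu. \]
Write $\dv V=\partial_pV^p-\phi_pV^p$ for the divergence with respect to
$\nu$, where $\phi$ now denotes the current point of the path. After two
integrations by parts the first integral becomes
\[ \int_Xw\left(|\dv V|^2+2\,\mathrm{Re}\,\overline{V}(\dv V)+|V|^2
+\partial_{\bar q}V^p\,\overline{\partial_{\bar p}V^q}\right)d\nu. \]
Here $\dv V=-\ell f$ and $\overline{V}(f)=|V|^2$. The last term equals
$|\db V|^2$, because $f_{\bar p\bar q}$ is symmetric. Therefore
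\[ \frac{d\ell}{dr}=\int_Xw\left(2(\ell-1)|V|^2-\ell(\ell-1)|f|^2
-|\db V|^2\right)d\nu. \]
We have $\|V\|^2=\ell$ and $\|\db V\|^2=\ell(\ell-1)$. So $w$ is
integrated against a difference of two positive measures, each of mass
$2\ell(\ell-1)$. It follows that
\[ \left|\frac{d}{dr}\log(1-\ell^{-1})\right|
=\frac{|d\ell/dr|}{\ell(\ell-1)}\le2\osc w. \]
This holds for every branch, and hence for the ordered eigenvalues.
\end{proof}

For a compact torus $T\subset\Aut(X)$, possibly trivial, let $G_T$ be its
centralizer in $\Aut(X)$, and set
\[ d_T(\psi)=\inf_{\alpha\in G_T}\osc(\alpha^*\psi-\phi_0). \]

\begin{lemma}\label{lem:upper}
	Let $\psi_t\in\mathcal{H}$ be $T$-invariant, with
	$\osc(\psi_t-\phi_t)\le C$. Then
	\[ \mu_1(\psi_t)\le Ce^{-\epsilon d_T(\psi_t)}. \]
	Moreover, if $X$ is not modified K-semistable, then
	$\mu_1(\phi_t)\le Ce^{-ct}$.
\end{lemma}
\begin{proof}
We will bound $\mu_1$ by a power of the distance to the boundary of an
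algebraic orbit.

\emph{Step 1.} Call a basis $s$ admissible if, up to a scalar, it equals
$b\,s(t)$ for some $t$ and some $b$ in a fixed large compact subset of
$GL_{N+1}$. By Theorem~\ref{thm:known}(a), all limits of the
corresponding $X_s$ are reduced and irreducible. By orthonormality they
lie in no hyperplane. Write $\nu_s$ for the measure of $\Phi_s$, viewed
on $X_s$, and $dA$ for the Fubini-Study volume form of $X_s$. For a tuple
$p$ of homogeneous polynomials of degree $l$, write $|p|=|p(x)|/|x|^l$.
If $\sup_{X_s}|p|=1$, then (\ref{eq:sup}) gives
$\int|p|^2d\nu_s\ge c$. We claim that moreover
\begin{equation}\label{eq:ball}
	\int_{X_s}\min\left(1,\rho/|p|\right)d\nu_s\le C\rho^\epsilon
	\qquad\text{for }0<\rho<1,
\end{equation}
with constants depending on $l$ but not on $s$ or $p$.

We argue in the spirit of \cite{Ber13}. By (\ref{eq:bern}) the function
\[ G(r)=\log\int_{X_s}\left(|p|^2+e^{-r}\right)^{-1/kl}d\nu_s \]
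is concave. We have $G(0)\le0$. Also $kl\,G'(0)$ is the average of
$(1+|p|^2)^{-1}$ for a measure comparable to $\nu_s$, so it is at most
$1-c$. Hence $G(r)\le(1-c)r/kl$ for $r\ge0$. This gives
$\nu_s\{|p|^2\le e^{-r}\}\le Ce^{-cr/kl}$, and (\ref{eq:ball}) follows.

\emph{Step 2.} Next we encode $\nu_s$ algebraically. Fix
$l=q(k(n+1)-1)$ with $q$ so large that the ideals of all subschemes in
our Hilbert scheme are $l$-regular. Let $I_l$ be the degree $l$ part of
the ideal of $X_s$. The Wronskian of $s$ is a section of
$-(k(n+1)-1)K_X$ with values in $\bigwedge^{n+1}\C^{N+1}$. Its $kq$-th
tensor power is a section of $\mathcal{O}(l)\otimes U$, where
$U=(\bigwedge^{n+1}\C^{N+1})^{\otimes kq}$. Represent a multiple of this
section by a $U$-valued polynomial $P$ which has unit norm and is
orthogonal to $I_l\otimes U$. In local coordinates $dA$ is a constant
times the squared norm of the Wronskian divided by $|s|^{2(n+1)}$.
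Therefore
\[ \nu_s=I^{-1}|P|^{-2\beta}dA,\qquad \beta=\frac{1}{kq},\qquad
I=\int_{X_s}|P|^{-2\beta}dA. \]
Let $\mathcal{J}$ be the tuple of $(N-n)$-minors of the Jacobian matrix
of an orthonormal basis of $I_l$. For admissible $s$ the suprema of $|P|$
and $|\mathcal{J}|$ on $X_s$ lie in $[c,C]$, by compactness and because
the limits are reduced. So (\ref{eq:ball}) applies to both. Clearly
$I\ge c$, and $\int|P|^{2\beta}d\nu_s\ge c$ shows that $I\le C$. In
particular $dA\le C\nu_s$.

Consider the point
\[ z(s)=\left(I_l,\ I_l\otimes U+\C P\right) \]
in a product of two Grassmannians, where we measure distances by the
norms of differences of orthogonal projections. This point depends
$GL_{N+1}$-equivariantly on $s$, and it is determined by $X_s$.

Now let $s$ be an orthonormal basis for
$\int|\cdot|^2e^{-k\psi_t}d\nu_{\psi_t}$ consisting of weight vectors for
$T$, with the weights listed in a fixed order. It is admissible, and
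$\osc(\psi_t-\Phi_s)\le C$. As $t$ varies, the points $z=z(s)$ lie in one
orbit $O=\Gamma z_0$ of the centralizer $\Gamma$ of $T$ in $GL_{N+1}$.
Set
\[ \delta=\min\left(1,\ \mathrm{dist}(z,\overline{O}\setminus O)\right). \]
The function $z\mapsto\min\{|b|+|b^{-1}| : b\in\Gamma,\ bz_0=z\}$ is
semialgebraic and locally bounded on $O$. By the \L ojasiewicz inequality
it is at most $C\delta^{-C}$. Two bases with the same weights and the
same image differ by a scalar and an element of $G_T$, so
\begin{equation}\label{eq:ddelta}
	d_T(\psi_t)\le C+C\log(1/\delta).
\end{equation}

\emph{Step 3.} We now prove that
\begin{equation}\label{eq:mudelta}
	\mu_1(\psi_t)\le C\delta^\epsilon.
\end{equation}
We can assume $\delta<1$. Let $z'\in\overline{O}\setminus O$ be nearest
to $z$. The stabilizer of $z$ in $\Gamma$ has dimension $\dim G_T+1$, and
that of $z'$ has larger dimension. So the traceless matrices in the Lie
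algebra of the latter form a space of dimension greater than $\dim G_T$.
Let $A$ be such a matrix, with $|A|=1$, and consider the $T$-invariant
function $f_A=\langle Ax,x\rangle/|x|^2$. By polarization, $f_A$ is not
constant on any irreducible variety spanning $\mathbf{P}^N$. Compactness
and $dA\le C\nu_s$ then give $\|f_A^\circ\|\ge c$ in $L^2(\nu_s)$. The
$T$-invariant part of $\ker(L-1)$ has dimension $\dim G_T$. By the
min-max principle on invariant functions and Lemma~\ref{lem:lip}, it is
enough to show that $Q(f_A)\le C\delta^\epsilon$ for the metric $\Phi_s$.

For $|\zeta|\le1$ the basis $e^{\zeta A}s$ is admissible. Denote its data
by $X_\zeta,P_\zeta,\nu_\zeta,\mathcal{J}_\zeta$. Since $A$ fixes $z'$,
the point $e^{\zeta A}z$ moves with speed at most $C\delta$. We can thus
choose $P_\zeta$ within $C\delta$ of $P_0$. Also, if $p$ is a unit vector
in the degree $l$ ideal of $X_\zeta$, then $|dp(Ax)|\le C\delta$ at unit
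vectors $x$ in the cone over $X_\zeta$. The smallest nonzero singular
value of the Jacobian matrix there is at least $c|\mathcal{J}_\zeta|$.
Hence the component normal to $X_\zeta$ of the vector field induced by
$A$ has length at most $C\min(1,\delta/|\mathcal{J}_\zeta|)$. By
(\ref{eq:ball}) its $L^1(dA)$ norm is at most $C\delta^\epsilon$.

Let $f$ be $1$ or $f_A$, and let $0<\rho<1$. Then
\[ \begin{aligned}
\int_{X_\zeta}f|P_\zeta|^{-2\beta}dA
&=\int_{X_\zeta}f\left(|P_0|^2+\rho^2\right)^{-\beta}dA
+O(\rho^\epsilon+\delta\rho^{-3})\\
&=\int_{X_0}f\left(|P_0|^2+\rho^2\right)^{-\beta}dA
+O(\rho^\epsilon+\delta^\epsilon\rho^{-3}).
\end{aligned} \]
In the first line we used (\ref{eq:ball}) to insert $\rho^2$, and then
replaced $P_\zeta$ by $P_0$. In the second we used the first variation
formula. As complex submanifolds are minimal, it involves only the
derivative of the integrand along the normal velocity. Taking $\rho$ to
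be a small power of $\delta$, we find that $\int f_A\,d\nu_\zeta$
oscillates by at most $C\delta^\epsilon$ on the unit disk.

On the other hand
\[ \frac1k\int f_A\,d\nu_\zeta
=-\partial_\zeta\log\int_Xe^{-\Phi_{e^{\zeta A}s}}. \]
This function has uniformly bounded second derivatives, since the
derivatives of $\Phi_{e^{\zeta A}s}$ in $\zeta,\bar\zeta$ are pointwise
bounded. By interpolation its gradient at $0$ is
$O(\delta^{\epsilon/2})$. Now (\ref{eq:bern}) gives
$Q(f_A)\le C\delta^{\epsilon/2}$. This proves (\ref{eq:mudelta}), and
with (\ref{eq:ddelta}) we get the first assertion.

For the second assertion take $T$ trivial and $\psi_t=\phi_t$. The points
$e^{t\Lambda/2}z(s^0)$ converge exponentially fast to a point $z'$, and
$z'\notin O$ because $W\not\cong X$. The matrices $b_t$ act with
Lipschitz constant $e^{o(t)}$ and preserve $\overline{O}\setminus O$.
Thus $\delta\le Ce^{-ct}$, and we apply (\ref{eq:mudelta}).
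\end{proof}

The next two lemmas allow us to treat initial metrics without symmetry.
Write $\hat\omega=i\partial\db\Phi_{s^0}$, and use this metric to define
$C^l$ norms.

\begin{lemma}\label{lem:reg}
	If $t\ge2$, $\alpha\in\Aut(X)$ and
	$\osc(\alpha^*\phi_t-\Phi_{s^0})\le B$, then
	\[ \alpha^*\omega(t)\ge e^{-C(1+B)}\hat\omega,\qquad
	\|\alpha^*\omega(t)\|_{C^l}\le e^{C_l(1+B)}. \]
\end{lemma}
\begin{proof}
Pull back the flow by $\alpha$. As $u$ is bounded, for a suitable
constant $a$ the function $\varphi=\phi_\tau-\Phi_{s^0}-a$ is $O(1+B)$
for $\tau\in[t-2,t]$, and so is $\log(\omega^n/\hat\omega^n)$. The
parabolic Schwarz lemma gives
$(\partial_\tau-\Delta)\log\tr_\omega\hat\omega\le C\tr_\omega\hat\omega$,
while $(\partial_\tau-\Delta)\varphi=u-n+\tr_\omega\hat\omega$. Apply the
maximum principle to $(\tau-t+2)\log\tr_\omega\hat\omega-C'\varphi$ with
$C'$ large. We find that on $[t-1,t]$ the metrics $\omega$ and
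$\hat\omega$ are equivalent with constant $e^{C(1+B)}$. The interior
estimates of Sherman-Weinkove~\cite{SW} bound each $C^l$ norm of
$\omega(t)$ by a fixed multiple of a power of this constant.
\end{proof}

From now on we assume that $X$ is modified K-semistable, and we take $T$
and $\xi$ from Theorem~\ref{thm:known}(c). Let $\bar\phi_t$ be the
average of $\phi_t$ over $T$.

\begin{lemma}\label{lem:sym}
	We have $\|\phi_t-\bar\phi_t\|_{C^0}\le Ce^{-ct}$.
\end{lemma}
\begin{proof}
Let $w$ be the Lie derivative of $\phi_t$ along a fixed element of
$\mathrm{Lie}(T)$. This is a real function with $\int w\,d\nu=0$, its
average over $T$ vanishes, and $\dot w=\Delta w+w$. By (\ref{eq:ddt}),
\[ \frac{d}{dt}\|w\|^2=-2Q(w)+\int_X\Theta w^2\,d\nu. \]
The function $\Theta$ is bounded, has mean zero, and is constant on a
soliton. By Theorem~\ref{thm:known}(a) it tends to zero in $L^{n+1}$. By
the Sobolev inequality the last integral is then
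$o(1)(Q(w)+\|w\|^2)$.

We claim that $Q(w)\ge c\|w\|^2$ for large $t$. If not, then after
rescaling we have functions $w_i$ at times $t_i\to\infty$ with
$\|w_i\|=1$ and $Q(w_i)\to0$. A subsequence converges, weakly in
$W^{1,2}_{loc}$ and strongly in $L^2_{loc}$, to a real function
$w_\infty$ on $Z_{reg}$. It is nonzero by the Sobolev inequality. The
Cauchy-Schwarz inequality for $Q$, applied with compactly supported test
functions, shows that $Lw_\infty=w_\infty$. The imaginary part of this
equation says that $J\nabla u_Z$ annihilates $w_\infty$. So $w_\infty$ is
$T$-invariant by Theorem~\ref{thm:known}(c). Its average over $T$ is
zero, which is a contradiction.

It follows that $\|w\|$ decays exponentially, and by (\ref{eq:moser}) so
does $\|w\|_{C^0}$. Integrating along paths in $T$ gives the lemma.
\end{proof}

For $\psi\in\mathcal{H}$ let $\theta$ be the Lie derivative of $\psi$
along $\xi$, so that $\int\theta\,d\nu=0$. We recall some standard facts
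for $T$-invariant $\psi$ (see \cite{TZ}, \cite{BW}). We have
$L\theta=\theta$, and $\theta$ is bounded independently of $\psi$. There
is a constant $c_0$, also independent of $\psi$, such that
\[ m=e^v\nu,\qquad v=u-\theta-c_0, \]
is a probability measure. If $v=0$ then $\omega_\psi$ is a soliton. Along
a path of invariant potentials, real invariant functions $f$ satisfy
\begin{equation}\label{eq:conn}
	\frac{d}{dr}\int_Xf\,dm=\int_X\nabla_rf\,dm,\qquad
	\nabla_rf=f_r-\mathrm{Re}\langle\db\psi_r,\db f\rangle.
\end{equation}
The modified Ding functional $\mathcal{D}$ is defined by
$d\mathcal{D}=\nu-m$.

The map $\alpha\mapsto\mathcal{D}(\alpha^*\psi)-\mathcal{D}(\psi)$ is a
homomorphism $G_T\to\mathbf{R}$, whose derivative is the modified Futaki
invariant. It vanishes on tori, because $(X,\xi)$ is K-semistable. It
vanishes on unipotent one-parameter subgroups, because it grows at most
logarithmically along them. So $\mathcal{D}$ is $G_T$-invariant. After
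averaging $f$ over $T$, this gives $\int f\,dm=0$ for all
$f\in\ker(L-1)$. In other words
\begin{equation}\label{eq:perp}
	e^v-1\ \text{ is orthogonal in $L^2(\nu)$ to }\
	\C\oplus\ker(L-1).
\end{equation}

Define the invariant potentials
\[ \chi_t=\exp(-t\xi)^*\bar\phi_t-c_0t. \]
By Theorem~\ref{thm:known}, Lemma~\ref{lem:reg} applies with $B=o(t)$ and
$\alpha$ in the complexification of $T$. Interpolating with
Lemma~\ref{lem:sym}, we see that $\alpha^*(\phi_t-\bar\phi_t)$ is
exponentially small in $C^3$. So the quantities $u$, $\theta$ and $Q(u)$
for $\phi_t$ and for $\bar\phi_t$ agree up to $O(e^{-ct})$. From here on
$v$, $\|v\|$ and $Q(v)$ refer to $\chi_t$. We obtain
\[ \dot\chi_t=v+O(e^{-ct}). \]

Let $h(t)=c_0-\int u\,d\nu$, computed for $\phi_t$. Up to a constant this
is the $H$-functional of He~\cite{He}. By (\ref{eq:ddt}) and the above,
\[ \dot h=-Q(u)=-Q(v)+O(e^{-ct}),\qquad
h=\int_X(e^v-1-v)\,d\nu_{\chi_t}+O(e^{-ct}). \]
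The last integral is comparable to $\|v\|^2$, since $v$ is bounded. To
absorb the errors put $H(t)=h(t)+C_1e^{-c_1t}$, with $c_1$ small and then
$C_1$ large, and set $H(t)=H(0)$ for $t<0$. Then
\begin{equation}\label{eq:H}
	C^{-1}H\le\|v\|^2+e^{-c_1t}\le CH,\qquad
	\dot H\le-Q(v)-e^{-c_1t}.
\end{equation}
Estimate (\ref{eq:moser}) applies to $u-\theta$ along the flow, and $v$
vanishes somewhere. Hence
\begin{equation}\label{eq:C0}
	\|v\|_{C^0}^2+\|\dot\chi_t\|_{C^0}^2\le CH(t-1).
\end{equation}

For the gradient flow of a convex function on a Hilbert space, speed
times elapsed time is at most the displacement (compare \cite{Bre}). The
next lemma is a version of this. We use that $\chi_t$ follows the
gradient flow of $\mathcal{D}$ up to a quadratic error, an observation
which for $\xi=0$ is made in \cite{CHT} and exploited in \cite{Lam}.

\begin{lemma}\label{lem:speed}
	For $t\ge2$ we have
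	$H(t-1)\le Ct^{-2}\left(1+d_T(\chi_t)\right)^2$.
\end{lemma}
\begin{proof}
Fix $t$. Choose $\psi=\alpha^*\chi_t+a$, with $\alpha\in G_T$ and
$a\in\mathbf{R}$, such that $B=\|\psi-\chi_0\|_{C^0}\le d_T(\chi_t)+C$.
Then $\mathcal{D}(\chi_t)=\mathcal{D}(\psi)\ge\mathcal{D}(\chi_0)-2B$. By
(\ref{eq:H}),
\begin{equation}\label{eq:ding}
	\frac{d}{d\tau}\mathcal{D}(\chi_\tau)
	=\int_X\dot\chi_\tau(1-e^v)\,d\nu\le-cH(\tau)+Ce^{-c_1\tau},
\end{equation}
and so $\int_0^tH\le C(1+B)$. By (\ref{eq:C0}) we also have
\begin{equation}\label{eq:grad}
	\dot\chi_\tau=1-e^{-v}+O(H(\tau-1)).
\end{equation}

Following Chen~\cite{Chen}, for $\varepsilon>0$ and $\tau\in[0,t]$ we
join $\chi_\tau$ to $\psi$ by the unique smooth path
$\Psi(r,\tau)\in\mathcal{H}$, $0\le r\le1$, with
\[ \left(\Psi_{rr}-|\db\Psi_r|^2\right)\omega_\Psi^n
=\varepsilon\,\omega_{\chi_0}^n. \]
It is $T$-invariant and smooth in $\tau$. Below, the terms
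$O(\varepsilon)$ may depend on $t$ and $\psi$. The maximum principle for
the linearized equation gives $|\Psi_\tau|\le\|\dot\chi_\tau\|_{C^0}$.
Let $B_\tau=\|\psi-\chi_\tau\|_{C^0}$. Comparison with the subsolution
$\chi_\tau-B_\tau r-C'\varepsilon r(1-r)$, and with its analogue at the
other endpoint, gives $|\Psi_r|\le B_\tau+O(\varepsilon)$, since $\Psi$
is convex in $r$. Consider the energy
\[ S(\tau)=\frac12\int_0^1\int_X\Psi_r^2\,dm\,dr. \]
The measure $(\nabla_r\Psi_r)\,m$ is positive and has mass
$O(\varepsilon)$, and $\nabla_\tau\Psi_r=\nabla_r\Psi_\tau$. So
(\ref{eq:conn}) and (\ref{eq:bern}) give
\[ \begin{gathered}
S'(\tau)=-\int_X\Psi_r\dot\chi_\tau\,dm\Big|_{r=0}+O(\varepsilon),\qquad
\int_X\Psi_r^2\,dm\Big|_{r=0}=2S(\tau)+O(\varepsilon),\\
\frac{\partial^2}{\partial r^2}\mathcal{D}(\Psi)
=Q(\Psi_r)+\int_X\nabla_r\Psi_r\,(d\nu-dm)\ge-O(\varepsilon).
\end{gathered} \]
The last inequality implies that at $r=0$
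\[ -\int_X\Psi_r(1-e^{-v})\,dm=\frac{\partial}{\partial r}
\mathcal{D}(\Psi)\le\mathcal{D}(\chi_t)-\mathcal{D}(\chi_\tau)
+O(\varepsilon). \]
Take $\varepsilon$ so small that the terms $O(\varepsilon)$ are below
$e^{-c_1t}$. Using (\ref{eq:ding}), (\ref{eq:grad}) and
$e^{-c_1\tau}\le CH(\tau)$, we arrive at
\[ S'(\tau)\le-c\int_\tau^tH+CH(\tau-1)\sqrt{1+S(\tau)}. \]
Dropping the first term on the right shows that
$\sqrt{1+S}\le C(1+B)$ on $[0,t]$. Keeping it and integrating, we get
\[ \int_0^t\tau H(\tau)\,d\tau\le C(1+B)^2. \]
The lemma follows since $H$ is decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (\ref{eq:compare}) and the second part of Lemma~\ref{lem:upper}, the
hypothesis implies that $X$ is modified K-semistable. So we can use the
notation above. By Lemmas~\ref{lem:lip} and \ref{lem:sym},
$\mu_1(\chi_t)=\mu_1(\bar\phi_t)$ is comparable to $\lambda_t$. Let $K>1$
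be a large number, and choose $t_0\ge3$ with
\[ \mu:=\mu_1(\chi_{t_0})\ge K\,\frac{\log t_0}{t_0}. \]
The constants below do not depend on $K$ or $t_0$.
Lemma~\ref{lem:upper}, applied to $\bar\phi_t$, gives
$d_T(\chi_{t_0})\le C\log t_0$. By Lemma~\ref{lem:speed},
\begin{equation}\label{eq:small}
	H(t_0-1)\le C\mu^2K^{-2}.
\end{equation}
In particular $\|v\|_{C^0}\le C\mu/K$ for all $t\ge t_0$.

Let $[t_0,t_1)$ be the largest interval on which $\mu_1(\chi_t)>\mu/2$.
On this interval (\ref{eq:perp}) gives
\[ \begin{aligned}
c\mu\|v\|^2\le Q(e^v-1)&\le2Q(v)+2\|\db(e^v-1-v)\|^2\\
&\le2Q(v)+C\mu^2K^{-2}\left(Q(v)+\|v\|^2\right).
\end{aligned} \]
For $K$ large this means $Q(v)\ge c\mu\|v\|^2$, and then
$\dot H\le-c\mu H$ by (\ref{eq:H}). From (\ref{eq:C0}) and
(\ref{eq:small}),
\[ \int_{t_0}^{t_1}\|\dot\chi_t\|_{C^0}\,dt
\le C\mu^{-1}\sqrt{H(t_0-1)}\le C/K. \]
Lemma~\ref{lem:lip} now shows that $\mu_1(\chi_t)\ge3\mu/4$ on
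$[t_0,t_1)$, provided $K$ is large. Hence $t_1=\infty$, and $H$ decays
exponentially.

It follows that $\chi_t$ converges exponentially fast in $C^0$, and by
Lemma~\ref{lem:sym} so does $\exp(-t\xi)^*\phi_t-c_0t$.
Lemma~\ref{lem:reg} with bounded $B$ and interpolation upgrade this to
exponential convergence in every $C^l$. The limit is an invariant element
of $\mathcal{H}$ with $v=0$, so it defines a soliton.

Finally, (\ref{eq:perp}) gives $\int\theta e^{-\theta}\omega^n=0$ for an
invariant metric. If the Futaki invariant vanishes then also
$\int\theta\,\omega^n=0$. Thus $\int\theta(1-e^{-\theta})\,\omega^n=0$,
which forces $\theta=0$ and $\xi=0$.
\end{proof}

\section{The case of unstable manifolds}\label{sec:rate}
Let $X$ again be any Fano manifold. For a diagonal integer matrix $\eta$,
let $\mathcal{X}_\eta\subset\mathbf{P}^N\times\C$ be the closure of the
family with fiber $\sigma^{-\eta}X_{s^0}$ over $\sigma\ne0$. A
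\emph{semistable model} is a blowup
$\pi:\mathcal{Y}\to\mathcal{X}_\eta$ of a subscheme supported in the
central fiber, such that $\mathcal{Y}$ is smooth and its central fiber
$Y_0=\sum E_i$ is reduced with simple normal crossings. By the semistable
reduction theorem~\cite{KKMS}, such a model exists once $\eta$ is
replaced by a suitable positive multiple.

Away from $Y_0$ we have $\pi^*\mathcal{O}(1)=-kK_{\mathcal{Y}/\C}$. This
identification defines rational numbers $a_i$ with
\[ K_{\mathcal{Y}/\C}+k^{-1}\pi^*\mathcal{O}(1)=\sum a_iE_i. \]
Let $T_{\mathcal{Y}/\C}$ be the sheaf of vector fields annihilating
$\sigma$. It is locally free: where $\sigma=x_1\cdots x_l$, a frame is
given by $x_1\partial_1-x_i\partial_i$ for $1<i\le l$ and $\partial_i$
for $i>l$. We set
\[ \mathcal{E}=T_{\mathcal{Y}/\C}\otimes
\mathcal{O}\left(\sum\lfloor a_i\rfloor E_i\right). \]
The $\C[\sigma]$-module $H^1(\mathcal{Y},\mathcal{E})$ is finitely
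generated, and free away from $\sigma=0$. Write its torsion submodule as
\[ \bigoplus_j\C[\sigma]/(\sigma^{e_j(\mathcal{Y})}),\qquad
e_1(\mathcal{Y})\ge e_2(\mathcal{Y})\ge\cdots, \]
with $e_j(\mathcal{Y})=0$ for large $j$.

\begin{theorem}\label{thm:rate}
	For any $j\ge1$ the limit
	$\gamma_j(X)=-\lim_{t\to\infty}t^{-1}\log\lambda_j(t)$ exists, is
	finite, and does not depend on $g(0)$. If $q_i\to\infty$,
	$\eta_i/q_i\to\Lambda$ and $\mathcal{Y}_i$ is a semistable model
	of $\mathcal{X}_{\eta_i}$, then
	\begin{equation}\label{eq:gamma}
		\gamma_j(X)=\lim_{i\to\infty}
		\frac{e_j(\mathcal{Y}_i)}{q_i}.
	\end{equation}
	Moreover $\gamma_1(X)=0$ if and only if $X$ is modified
	K-semistable.
\end{theorem}

For the Laplacian on functions, small eigenvalues in degenerating
families have been studied by Dai-Yoshikawa~\cite{DY} and
J.~Cao~\cite{JCao}. In our problem Lemma~\ref{lem:lip} lets us exchange
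the metric for one adapted to $\mathcal{Y}$. A crude estimate then
suffices, because its error in the exponent does not grow under base
change.

\begin{lemma}\label{lem:model}
	If $\mathcal{Y}$ is a semistable model of $\mathcal{X}_\eta$,
	then as $r\to\infty$
	\[ \left|\log\mu_j\left(\Phi_{e^{r\eta/2}s^0}\right)
	+e_j(\mathcal{Y})\,r\right|\le2r+O(\log r). \]
\end{lemma}
\begin{proof}
We work on the fiber $Y_\sigma\cong X$ with $\sigma=e^{-r/2}$, and write
$\Phi=\Phi_{e^{r\eta/2}s^0}$. Constants may depend on $\mathcal{Y}$. Let
$\tau_i$ be the defining section of $E_i$, and let $\tau$ be that of the
exceptional divisor of the blowup. The negative of this divisor is
$\pi$-ample. So for a small $b>0$ and a suitable smooth norm, there is a
K\"ahler form $\omega_{\mathcal{Y}}$ near $Y_0$ which restricts to
$i\partial\db(\Phi+b\log|\tau|^2)$ on $Y_\sigma$. Put
\[ \psi=\Phi+br^{-1}\log|\tau|^2. \]
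On $Y_\sigma$ we have $c|\sigma|\le|\tau_i|\le C$, so $\psi-\Phi$ is
bounded. Also
$r^{-1}\omega_{\mathcal{Y}}\le\omega_\psi\le C\omega_{\mathcal{Y}}$. By
Lemma~\ref{lem:lip} and (\ref{eq:kappa}) it is enough to estimate
$\min(\kappa_j(\psi),1)$.

A smooth metric on $K_{\mathcal{Y}/\C}$ defines volume forms $d\Omega$ on
the fibers. In the local model $\sigma=x_1\cdots x_l$ one sees that their
mass is $O(r^n)$. By the definition of the $a_i$, the measure $\nu_\psi$
is comparable to $\prod|\tau_i|^{2a_i}d\Omega$, up to a factor depending
only on $\sigma$. Regard a vector field $V$ on $Y_\sigma$ as a section of
$\mathcal{E}$. For any smooth metric on $\mathcal{E}$,
\[ c|\sigma|^4|V|_{\mathcal{E}}^2\le
|V|^2_{\omega_{\mathcal{Y}}}\prod|\tau_i|^{2a_i}
\le C|V|_{\mathcal{E}}^2. \]
Here one factor $|\sigma|^2$ comes from the frame of
$T_{\mathcal{Y}/\C}$, and the other from rounding the $a_i$. For the rest
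of the proof we compute $L^2$ norms with smooth bundle metrics, the
metric $\omega_{\mathcal{Y}}$ on forms, and the measure $d\Omega$. Let
$\kappa_j'$ be the positive eigenvalues of $\db^*\db$ on
$\mathcal{E}|_{Y_\sigma}$ for these norms. By the min-max principle,
\begin{equation}\label{eq:crude}
	|\log\kappa_j(\psi)-\log\kappa_j'|\le2r+O(\log r).
\end{equation}

Take a line bundle $\mathcal{A}$ on $\mathcal{Y}$ so ample that
$\mathcal{E}^*\otimes\mathcal{A}$ is globally generated,
$H^1(\mathcal{Y},\mathcal{A})=0$, and $\mathcal{A}-K_{\mathcal{Y}/\C}$
has a metric of curvature at least $\omega_{\mathcal{Y}}$ near $Y_0$. We
get an exact sequence of vector bundles
\[ 0\longrightarrow\mathcal{E}\longrightarrow\mathcal{F}
\overset{M}{\longrightarrow}\mathcal{G}\longrightarrow0, \]
where $\mathcal{F}$ is a sum of copies of $\mathcal{A}$. Give
$\mathcal{E}$ and $\mathcal{G}$ the induced metrics.

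If $V$ is a smooth section of $\mathcal{E}$ on $Y_\sigma$, let $F$ be its
$L^2$ projection to $H^0(Y_\sigma,\mathcal{F})$. H\"ormander's estimate
holds uniformly in $\sigma$, and gives
\[ \|MF\|\le\|F-V\|\le C\|\db V\|. \]
Conversely, if $F\in H^0(Y_\sigma,\mathcal{F})$, let $V$ be its pointwise
projection to $\mathcal{E}$. The second fundamental form of the sequence
is smooth on $\mathcal{Y}$, so
\[ \|F-V\|=\|MF\|,\qquad\|\db V\|\le C\|MF\|. \]
Using the min-max principle in both directions, we see that
$\min(\kappa_j',1)$ is comparable to the $j$-th positive eigenvalue of
the form $\|MF\|^2$ on $H^0(Y_\sigma,\mathcal{F})$. If there are fewer
than $j$ such eigenvalues, then it is comparable to $1$.

Now $M:H^0(\mathcal{Y},\mathcal{F})\to H^0(\mathcal{Y},\mathcal{G})$ is a
map of free $\C[\sigma]$-modules with cokernel
$H^1(\mathcal{Y},\mathcal{E})$. In suitable bases it is diagonal, with
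entries $0$, $1$ and the $\sigma^{e_j(\mathcal{Y})}$. The first basis
restricts to a basis of $H^0(Y_\sigma,\mathcal{F})$, because
$H^1(\mathcal{Y},\mathcal{F})=0$. Both bases restrict to linearly
independent sections on the reduced fiber $Y_0$. So for small $\sigma$,
the squared $L^2$ norm of a linear combination lies between $c$ and
$Cr^n$ times the squared norm of its coefficients. Therefore
\[ \log\min(\kappa_j',1)=-e_j(\mathcal{Y})\,r+O(\log r), \]
and we conclude by (\ref{eq:crude}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By Theorem~\ref{thm:known},
\[ \osc\left(\phi_t-\Phi_{e^{t\eta_i/2q_i}s^0}\right)
\le C|\Lambda-\eta_i/q_i|\,t+o(t), \]
with $C$ independent of $i$. Apply (\ref{eq:compare}),
Lemma~\ref{lem:lip}, and Lemma~\ref{lem:model} with $r=t/q_i$. We obtain
\[ \limsup_{t\to\infty}\left|\frac{\log\lambda_j(t)}{t}
+\frac{e_j(\mathcal{Y}_i)}{q_i}\right|
\le\frac{2}{q_i}+2C|\Lambda-\eta_i/q_i|. \]
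Sequences as in the statement exist by semistable reduction. Letting
$i\to\infty$ proves that the limit exists, is finite, and is given by
(\ref{eq:gamma}).

Two flows have the same optimal degeneration, so their Fubini-Study rays
differ by functions of bounded oscillation. The difference of their
potentials then has oscillation $o(t)$, and by Lemma~\ref{lem:lip} they
give the same $\gamma_j$.

If $X$ is modified K-semistable, then the ray
$\Phi_{e^{t\Lambda/2}s^0}$ lies in one orbit of $\Aut(X)$, up to
constants. Lemma~\ref{lem:lip} then gives $\gamma_1=0$. Otherwise
$\gamma_1>0$ by Lemma~\ref{lem:upper}.
\end{proof}

\begin{cor}\label{cor:three}
	Exactly one of the following holds.
	\begin{enumerate}
	\item $X$ admits a K\"ahler-Ricci soliton, and
		$\inf_t\lambda_t>0$.
	\item $X$ is modified K-semistable without a soliton, and
		$e^{-o(t)}\le\lambda_t\le Ct^{-1}\log t$ for $t\ge2$.
	\item $X$ is not modified K-semistable, and
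		$\lambda_t=e^{-\gamma_1(X)t+o(t)}$ with $\gamma_1(X)>0$.
	\end{enumerate}
\end{cor}
\begin{proof}
If $X$ admits a soliton, then every flow converges to it modulo
automorphisms by \cite{DS}, and Lemma~\ref{lem:lip} bounds $\lambda_t$
from below. The rest is contained in Theorems~\ref{thm:main} and
\ref{thm:rate}.
\end{proof}

\section{The case of one small eigenvalue}\label{sec:sharp}
We end with an example which limits how far Theorem~\ref{thm:main} can be
pushed.

\begin{theorem}\label{thm:sharp}
	There is a K-semistable Fano threefold with no K\"ahler-Ricci
	soliton, and a K\"ahler-Ricci flow on it, such that
	$\limsup_{t\to\infty}t\lambda_t>0$.
\end{theorem}
\begin{proof}
Small deformations of the Mukai-Umemura threefold are parametrized by
binary octics. Let $Z$ and $X$ correspond to small multiples of $x^4y^4$
and $x^4y^4+x^5y^3$. By \cite[Section 5]{Don} and \cite{Sz}, $Z$ is
K\"ahler-Einstein with $\dim\Aut(Z)=1$, while $X$ is an arbitrarily small
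deformation of $Z$ with no K\"ahler-Einstein metric. In particular $X$ is
K-semistable, so its Futaki invariant vanishes and it has no soliton. By
the stability theorem of Sun-Wang~\cite{SunW}, a flow on $X$ which starts
close enough to the K\"ahler-Einstein structure of $Z$ stays close to it,
modulo diffeomorphisms. For such a flow $\ell_2\ge1+c$. Moreover
$\lambda_t\to0$ by Theorem~\ref{thm:main}, so $\ell_1-1$ is comparable to
$\lambda_t$ for large $t$.

Write $h=-\int u\,d\nu=\log\int e^{u^\circ}d\nu$ and $Q=Q(u)=-\dot h$.
Then $h$ is positive and comparable to
$\|u^\circ\|^2\le\|\nabla u\|^2$. The Mabuchi energy is bounded below
\cite{Li}, and its derivative is $-\int|\nabla u|^2\omega^n$. Hence
$\int_0^\infty h<\infty$. By \cite[Lemma 1]{PSSW09} we have
$\|\nabla u(t+2)\|_{C^0}\le C\|u(t)\|_{C^0}$ whenever the right side is
small. With (\ref{eq:moser}) this gives $\|u(t)\|_{C^1}^2\le Ch(t-3)$ for
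large $t$.

Along the flow
$(\partial_t-\Delta)|\nabla u|^2=|\nabla u|^2-|u_{jk}|^2-|u_{j\bar k}|^2$,
and integration by parts gives
\[ \|u_{jk}\|^2=\|Lu\|^2-\|\nabla u\|^2=\|\Theta\|^2+Q,\qquad
\|u_{j\bar k}\|^2=\|Lu\|^2-\int_Xu_{\bar j\bar k}u_ju_k\,d\nu. \]
Inserting these in (\ref{eq:ddt}), we find
\[ \begin{aligned}
\dot Q&=-2\|\Theta\|^2+\int_Xu_{\bar j\bar k}u_ju_k\,d\nu
+\int_X\Theta\left(|\nabla u|^2-(u^\circ)^2\right)d\nu\\
&\le-2\|\Theta\|^2+Ch(t-3)\left(\|\Theta\|+\sqrt{Q}\right).
\end{aligned} \]
Expanding $u^\circ$ in eigenfunctions and using $\ell_2\ge1+c$, we have
$\|\Theta\|^2\ge cQ-C\lambda_th$. So the ratio $R=Q/h=-(\log h)'$
satisfies, for some $c_2>0$ and all large $t$,
\[ \dot R\le-c_2R+R^2+C\lambda_t+C\,\frac{h(t-3)^2}{h(t)}. \]

The function $h$ does not decay exponentially, since otherwise $\phi_t$
would be bounded and Lemma~\ref{lem:lip} would bound $\lambda_t$ from
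below. So there are arbitrarily large $t_1$ with $R(t_1)<c_2/2$ and
$\int_{t_1-3}^{t_1}R\le1$. As long as $R\le c_2/2$ after $t_1$, we have
$h(t-3)\le Ch(t)$, and therefore
\[ \dot R\le-\frac{c_2}{2}R+C(\lambda_t+h). \]
Since $\lambda_t+h\to0$, the bound $R\le c_2/2$ persists for all time if
$t_1$ is large. Integrating, we obtain
\[ \log\frac{1}{h(t)}\le C+C\int_{t_1}^t\lambda_\tau\,d\tau. \]
If $t\lambda_t\to0$, this gives $h(t)\ge ct^{-1/2}$ for large $t$, which
contradicts the integrability of $h$.
\end{proof}

\end{document}
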